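\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand\toba{{\mathfrak B}}
\newcommand\oc{{\mathcal O}}
\newcommand\ku{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\ot{\otimes}
\newcommand\ov{\overline}
\newcommand\PSL{\operatorname{PSL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\id{\operatorname{id}}
\newcommand\im{\operatorname{im}}
\newcommand\rk{\operatorname{rank}}
\newcommand\gro{\operatorname{gro}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{claim}{Claim}

\def\pf{\begin{proof}}
\def\epf{\end{proof}}

\begin{document}

\title[Pointed Hopf algebras: the groups $\PSL_2(q)$]{Exponential growth of Nichols algebras \\ associated with the groups $\PSL_2(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

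\subjclass[2020]{16T05; 16P90; 20D06}

\begin{abstract}
The groups $\PSL_2(q)$ have conjugacy classes with almost no proper subracks, so subrack techniques say little about their Nichols algebras. We prove that, for every $q\geq 4$, the Nichols algebra of every complex Yetter--Drinfeld module over $\PSL_2(q)$ with non-trivial coaction grows exponentially. Hence it is not Noetherian and has infinite Gelfand--Kirillov dimension.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

\subsection{The context}

Let $G$ be a finite group. By the lifting method \cite{AS}, the size of a pointed complex Hopf algebra with group $G$ is bounded below by that of a Nichols algebra over $G$. The basic cases are the algebras $\toba(\oc,\rho)$ of the irreducible Yetter--Drinfeld modules $M(\oc,\rho)$. Here $\oc$ is the conjugacy class of some $\sigma\in G$, and $\rho$ is an irreducible representation of the centralizer $G^\sigma$.

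For the symmetric groups, most pairs $(\oc,\rho)$ were shown in \cite{AFZ,AFGV} to give infinite dimension, by finding suitable subracks of $\oc$. The transpositions of $\mathbb S_m$, $m\geq 6$, were recently settled in \cite{AAHLRV}.

The groups $\PSL_2(q)$ are a natural test for methods that go beyond subracks. They were studied in \cite{FGV1,FGV2}, where the finite-dimensional problem was solved for $q$ even. To our knowledge, those with $q\equiv 3 \pmod 4$ are the simple Chevalley groups for which that problem remains open after \cite{AC}. The difficulty comes from the elements of even order in a non-split torus. The finer questions of finite Gelfand--Kirillov dimension and of the Noetherian property are less developed; see \cite{AHV2,GVV}. We answer all three questions for every $\PSL_2(q)$.

\subsection{Statement of the main result}

We say that a Nichols algebra $\toba(V)$ \emph{grows exponentially} if there is $\kappa>1$ with $\dim\toba^n(V)\geq\kappa^n$ for all $n$.

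\begin{maintheorem}\label{th:main}
Let $G=\PSL_2(q)$, where $q\geq4$ is a prime power. Let $\oc\neq\{1\}$ be the conjugacy class of $\sigma\in G$ and let $\rho\in\widehat{G^\sigma}$. Then $\toba(\oc,\rho)$ grows exponentially.
\end{maintheorem}

\begin{maincor}\label{cor:main}
Let $G=\PSL_2(q)$, $q\geq 4$.
\begin{enumerate}
\item[(i)] For a finite-dimensional Yetter--Drinfeld module $V$ over $\ku G$ the following are equivalent: $\toba(V)$ is Noetherian; $\toba(V)$ has finite Gelfand--Kirillov dimension; the coaction of $V$ is trivial.
\item[(ii)] Let $H$ be a pointed complex Hopf algebra with $G(H)\simeq G$, none of whose finitely generated subalgebras has exponential growth. Then $H\simeq K\#\ku G$ with $K$ a connected Hopf algebra. If $\dim H<\infty$, then $H\simeq\ku G$.
\item[(iii)] Let $V$ be a finite-dimensional complex Yetter--Drinfeld module over any finite group. If the support of $V$ contains a non-identity element of a subgroup isomorphic to $G$, then $\toba(V)$ grows exponentially.
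\end{enumerate}
\end{maincor}

\subsection{Proof of the main result}

We reduce $\toba(\oc,\rho)$ modulo a prime and look for new primitive elements. This idea is due to Heckenberger, Meir and Vendramin \cite{HMV}, and was developed in \cite{AHV1,AAHLRV}. We add two ingredients.

The first is a doubling argument, Proposition \ref{prop:two}. It gives exponential growth for modules with two composition factors in any characteristic, without the classification of Nichols algebras of rank two. The second is Proposition \ref{prop:triangle}. It produces cubic primitive elements in characteristic $2$ from triples $x,y,z\in\oc$ with $xyz=1$, and needs no proper subrack of $\oc$.

\medbreak
\noindent\emph{Proof of Theorem \ref{th:main}.}
Since $\PSL_2(5)\simeq\PSL_2(4)$, we may assume $q\neq5$. Let $q_{\sigma\sigma}$ be the scalar by which $\sigma$ acts in $\rho$. Its order $N$ divides the order of $\sigma$. One of the following holds.

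\begin{enumerate}
\item[(a)] $N$ is not a prime. Apply Proposition \ref{prop:notprime}.
\item[(b)] $N$ is an odd prime. Apply Proposition \ref{prop:odd}.
\item[(c)] $N=2$ and $\sigma$ is an involution. Apply Proposition \ref{prop:inv}.
\item[(d)] $N=2$ and $\sigma$ has even order at least $4$. Apply Proposition \ref{prop:triangle}.\qed
\end{enumerate}

\medbreak
\noindent\emph{Proof of Corollary \ref{cor:main}.}
(i) If the coaction is trivial, then $\toba(V)$ is a polynomial algebra. Otherwise $\toba(V)$ contains some $\toba(\oc,\rho)$ with $\oc\neq\{1\}$. It then grows exponentially, and so is not Noetherian by \cite{SZ}.

(ii) Suppose that the infinitesimal braiding of $H$ contains $M(\oc,\rho)$ with $\oc\neq\{1\}$. Lift $\ku G\oplus M(\oc,\rho)\#\ku G$ to a finite-dimensional subspace $H'$ of the first term of the coradical filtration. Then $\dim (H')^n\geq\dim\toba^n(\oc,\rho)$, contrary to the hypothesis. Hence no two distinct group-likes of $H$ are linked, and \cite[Th. 3.2]{Mo} gives $H\simeq K\#\ku G$ with $K$ connected. A finite-dimensional connected complex Hopf algebra is $\ku$.

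(iii) The components of $V$ with degree in the subgroup form a braided subspace, which is a Yetter--Drinfeld module over that subgroup.\qed

\subsection{Comments on the cases left open}

\begin{enumerate}
\item[(I)] One would like to have Theorem \ref{th:main} for every finite non-abelian simple group. We do not prove this. In other groups, Corollary \ref{cor:main} (iii) reaches only the classes that meet a subgroup $\PSL_2(q)$.

\item[(II)] Case (d) uses that $\rho$ is a representation of the centralizer in $G$ itself. It does not cover the constant cocycle $-1$ on the rack $\oc$. For that cocycle the full twist acts by $1$, rather than $-1$, on triples with product $1$.
\end{enumerate}

\section{Preliminaries}

\subsection{Generalities}\label{subsec:gen}

Let $\F$ be an algebraically closed field of any characteristic and let $G$ be a finite group. By a \emph{module} we mean a finite-dimensional Yetter--Drinfeld module $U=\bigoplus_{g\in G}U_g$ over $\F G$. The braiding is $c(u\ot w)=g\cdot w\ot u$ for $u\in U_g$. We write $c_1,c_2,\dots$ for the generators of the braid group acting on tensor powers, and $\Omega_n$ for the quantum symmetrizer. Thus $\toba^n(U)=U^{\ot n}/\ker\Omega_n$. We refer to \cite{AS} for these notions.

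The sequence $\dim\toba^n(U)$ is submultiplicative. Hence the limit
\[
\gro U=\lim_{n\to\infty}\big(\dim\toba^n(U)\big)^{1/n}
\]
exists and equals the infimum. So $\toba(U)$ grows exponentially if and only if $\gro U>1$.

The numbers $\dim\toba^n(U)$ do not increase when $U$ is replaced by a braided subspace. Nor do they increase when $U$ is replaced by the direct sum $U^{ss}$ of its composition factors. Indeed, $\Omega_n$ preserves the filtration of $U^{\ot n}$ induced by a composition series, and its associated graded map is the symmetrizer of $U^{ss}$.

Suppose that every $x\in G$ acts on $U_x$ by the same scalar $\lambda$. The usual formula for the full twist gives
\begin{equation}\label{eq:twist}
c^2=\lambda^{-2}g \ \text{ on } (U\ot U)_g,\qquad
(c_1c_2)^3=(c_1c_2c_1)^2=\lambda^{-3}g\ \text{ on }(U^{\ot3})_g.
\end{equation}

\subsection{The groups $\PSL_2(q)$}\label{subsec:group}

From now on $G=\PSL_2(q)$ with $q\geq4$ and $q\neq5$. Let $\ell$ be the characteristic of $\F_q$ and let $d=\gcd(2,q-1)$. The following facts are classical \cite[II.8]{Hu}.

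The group $G$ is simple. Every $x\neq1$ lies in exactly one subgroup of one of two kinds:
\begin{itemize}
\item a Sylow $\ell$-subgroup, which is elementary abelian of order $q$ (then $x$ is \emph{unipotent});
\item a \emph{torus}, which is cyclic of order $(q\pm1)/d$ (then $x$ is \emph{semisimple}).
\end{itemize}
The normalizer of a torus $T$ is dihedral of order $2|T|$, and the conjugates in $T$ of an element $x\in T$ are $x^{\pm1}$. The centralizer of $x\neq 1$ is the above subgroup containing $x$, unless $q$ is odd and $x$ is an involution. In that case it is the normalizer of the torus containing $x$.

All involutions are conjugate, and each lies in a Klein four-group. If $q$ is odd, the two orders $(q\pm1)/2$ are coprime, and the even one is at least $4$. Elements of $\SL_2(q)$ with the same trace $\neq\pm2$ are conjugate. We also use Macbeath's theorem \cite[Th. 1]{Ma}: any three elements of $\F_q$ are the traces of three matrices in $\SL_2(q)$ with product $1$.

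\begin{lema}\label{le:numbers}
Put $t=q(q-1)/d$, so that $t\geq12$.
\begin{enumerate}
\item[(i)] A simple module with support $\neq\{1\}$ has dimension between $t$ and $3t$.
\item[(ii)] If $X\neq\{1\}$ is a conjugacy class and $y\neq1$, then $|X\cap G^y|\leq|X|/4$.
\end{enumerate}
\end{lema}

\pf
There are three kinds of classes. The table gives their sizes and an upper bound for $|X\cap G^y|$.
\[
\begin{array}{l|c|c}
X & |X| & |X\cap G^y|\ \text{at most}\\ \hline
\text{unipotent} & (q^2-1)/d & q-1\\
\text{semisimple of order}>2 & q(q\pm1) & 2\\
\text{involutions, $q$ odd} & q(q\pm1)/2 & (q+3)/2
\end{array}
\]
Since $q\geq7$ when $q$ is odd, (ii) follows. The irreducible representations of the centralizer have degree $1$ in the first two rows and degree at most $2$ in the third. So the dimensions in (i) lie between $t$ and $q(q+1)$, and $q(q+1)\leq3t$.
\epf

\subsection{Reduction modulo a prime}\label{subsec:red}

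Fix $V=M(\oc,\rho)$ over $\ku$, with $\sigma\in\oc\neq\{1\}$, and put $\lambda=q_{\sigma\sigma}$. Since $G^\sigma$ is abelian or dihedral, $\rho$ is monomial. So $V$ has a homogeneous basis which $G$ permutes up to $|G|$-th roots of unity. The braid group then permutes the \emph{monomials} in this basis up to roots of unity.

Given a prime $p$, let $A$ be the localization of $\Z[e^{2\pi i/|G|}]$ at a prime ideal above $p$. Let $\F$ be an algebraic closure of its residue field. Let $V_A$ be the $A$-span of the basis, and set $\ov V=\F\ot_AV_A$. The image $R_A$ of $T(V_A)$ in $\toba(V)$ is a graded braided Hopf algebra, free over $A$. Hence
\[
R=\F\ot_AR_A
\]
is a graded Hopf algebra in Yetter--Drinfeld modules over $\F G$. It is generated by $R^1=\ov V$, and $\dim R^n=\dim\toba^n(V)$; see \cite[Section 3]{HMV}.

There is a surjection $R\to\toba(\ov V)$, so $\gro V\geq\gro\ov V$. The lowest non-zero component of its kernel consists of primitive elements. We will also use the following observation: if $V_A^{\ot n}=Z\oplus Z'$ with both summands stable under the braid group, then $R_A^n$ splits accordingly. In particular, if $\Omega_n$ is injective on $Z$, then $\F\ot_AZ$ embeds in $R^n$.

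\begin{lema}\label{le:prim}
Let $W\subseteq R^e$, $e\geq2$, be a submodule of primitive elements. If $\gro(\ov V\oplus W)>1$, then $\gro V>1$.
\end{lema}

\pf
Put $U=\ov V\oplus W$ and filter $R$ by $F_n=\sum_{j\leq n}U^j$. The associated graded Hopf algebra is generated by its first component $U$, so it surjects onto $\toba(U)$. Therefore
\[
\dim\toba^n(U)\leq\dim F_n\leq\sum_{m\leq en}\dim\toba^m(V),
\]
and the claim follows.
\epf

\section{Restrictions on orbits and characters}

For modules $U$, $W$ over any finite group, set
\[
[U,W]=(\id-c^2)(U\ot W).
\]
This is a submodule of $U\ot W$. Our first lemma is a form of the passage to a subquotient of fixed slope, used for diagonal braidings in \cite{AAH}.

\begin{lema}\label{le:bracket}
For all $n$, $\dim\toba^{2n}(U\oplus W)\geq\dim\toba^n([U,W])$.
\end{lema}

\pf
Let $t_1,\dots,t_n\in U\ot W$ and put $z_i=(\id-c)t_i$. Then $\Omega_2z_i=(\id-c^2)t_i$ lies in $U\ot W$. We have $\Omega_{2n}=\operatorname{Sh}\circ\,\Omega_2^{\ot n}$, where $\operatorname{Sh}$ is the sum of the lifts of the permutations that keep the order inside each of $n$ consecutive pairs.

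Consider the component of $\Omega_{2n}(z_1\ot\dots\ot z_n)$ in $(U\ot W)^{\ot n}$. In a contributing term, the first letter is the $U$-letter of some pair. The second letter is a $W$-letter preceded by its partner, so it belongs to the same pair. By induction no pair is separated. Thus this component is the quantum symmetrizer of the module $[U,W]$, applied to $\Omega_2z_1\ot\dots\ot\Omega_2z_n$. Comparing ranks proves the lemma.
\epf

For $G=\PSL_2(q)$ this lemma can be iterated indefinitely. Each step doubles the degree and roughly squares the dimension.

\begin{prop}\label{prop:two}
Let $U$ be a module over $\F G$. If $U$ has two composition factors, possibly isomorphic, with support $\neq\{1\}$, then $\gro U\geq27/16$.
\end{prop}

\pf
Call a module \emph{good} if it is a direct sum of at least two simple modules, all with support $\neq\{1\}$. By Subsection \ref{subsec:gen} we may assume that $U$ is good. Put $D=\dim U$.

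By Lemma \ref{le:numbers} (i), $D\geq24$ and every simple summand has dimension at most $3D/4$. So we can write $U=U'\oplus U''$ with both dimensions $D',D''\geq D/4$. Indeed, take for $U'$ a simple summand of dimension at least $D/4$ if there is one, and otherwise add summands until $D/4$ is reached. Then $D'D''\geq3D^2/16$.

Let $P$ be the sum of the spaces $U'_x\ot U''_y$ with $xy\neq yx$. It is a submodule of $U'\ot U''$, and its support does not contain $1$. By Lemma \ref{le:numbers} (ii), $\dim P\geq\frac34D'D''$.

The map $c^2$ permutes the summands of $P$, conjugating $(x,y)$ by $xy$. It fixes none of them. A $c^2$-invariant vector is determined by one component in each cycle, so $\id-c^2$ has rank at least $\frac12\dim P$ on $P$. Hence $U_1=\big((\id-c^2)P\big)^{ss}$ satisfies
\[
\dim U_1\geq\tfrac38D'D''\geq\tfrac9{128}D^2,
\qquad
\dim U_1\geq\tfrac38t^2>3t.
\]
By the second inequality $U_1$ is not simple, so it is good. By Lemma \ref{le:bracket}, $\dim\toba^{2n}(U)\geq\dim\toba^n(U_1)$.

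Iterating, we get good modules $U_j$ with $\dim\toba^{2^j}(U)\geq\dim U_j$ and
\[
\tfrac9{128}\dim U_j\geq\left(\tfrac9{128}D\right)^{2^j}\geq\left(\tfrac{27}{16}\right)^{2^j}.\qedhere
\]
\epf

We return to $V$, $\lambda$ and $R$ as in Subsection \ref{subsec:red}. The prime $p$ is chosen anew in each application.

\begin{lema}\label{le:criteria}
Let $W\subseteq R^e$, $e\geq2$, be a submodule of primitive elements. Then $\gro V>1$ in each of the following cases.
\begin{enumerate}
\item[(i)] $W_g\neq0$ for some $g\neq1$.
\item[(ii)] $W=W_1$, the group $G^\sigma$ is abelian, and $\dim(\sigma-1)W\geq2$.
\end{enumerate}
\end{lema}

\pf
By Lemma \ref{le:prim} it is enough to show that $\gro(\ov V\oplus W)>1$. In case (i) this is Proposition \ref{prop:two}.

In case (ii), $c^2(v\ot w)=v\ot x\cdot w$ for $v\in\ov V_x$ and $w\in W$. So
\[
[\ov V,W]=\bigoplus_{x\in\oc}\ov V_x\ot(x-1)W.
\]
Its component of degree $\sigma$ has dimension at least $2$. As $G^\sigma$ is abelian, $[\ov V,W]$ has at least two composition factors with support $\oc$. Now apply Proposition \ref{prop:two} and Lemma \ref{le:bracket}.
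\epf

Our first primitive elements are powers of a single generator.

\begin{prop}\label{prop:notprime}
If the order $N$ of $\lambda$ is not a prime, then $\gro V>1$.
\end{prop}

\pf
We choose $p$ and $e\geq 2$ as follows.
\begin{itemize}
\item If $N=1$, let $p$ be a prime not dividing the order of $\sigma$, and let $e=p$.
\item If $N>1$, let $p$ divide $N$ and write $N=p^aN'$ with $p\nmid N'$. Let $e=N'$ if $N'>1$, and $e=p$ otherwise. Then $e<N$.
\end{itemize}
In both cases $\sigma^e\neq1$ and $(e)_\lambda!\neq0$ in $\ku$.

Let $v\in V_\sigma$ be a basis vector. The line $Av^{\ot e}$ and the span of the other monomials are stable under the braid group. On that line $\Omega_e$ acts by $(e)_\lambda!$. Hence $v^e\neq0$ in $R$.

The image of $\lambda$ in $\F$ either has order $e$, or equals $1$ with $e=p$. So $v^e$ is primitive in $R$ by the quantum binomial formula. Its degree is $\sigma^e\neq1$, and Lemma \ref{le:criteria} (i) applies to the module of primitive elements of $R^e$.
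\epf

Next we look at degree two; compare \cite[Section 6]{AHV1}.

\begin{lema}\label{le:quad}
Let $u\in V\ot V$ be a monomial whose line has an orbit of length $m$ under $c$, and write $(-c)^mu=\eta u$. Suppose that $\eta\neq1$ and that its order is a power of $p$. Then $\sum_{k=0}^{m-1}(-c)^ku$ is a non-zero primitive element of $R^2$.
\end{lema}

\pf
Since $\eta\neq1$, the map $\Omega_2=\id+c$ is injective on the $A$-span of the orbit. This span has a $c$-stable complement, so its reduction embeds in $R^2$. The map $\id+c$ sends the given sum to $(1-\eta)u$, which vanishes over $\F$.
\epf

\begin{prop}\label{prop:odd}
If the order of $\lambda$ is an odd prime $p$, then $\gro V>1$.
\end{prop}

\pf
Here $\sigma$ is not an involution, so $G^\sigma$ is abelian and $\deg\rho=1$. We consider two cases.

(I) \emph{$\sigma$ is semisimple.} Then $\oc$ is closed under inversion. For $x\in\oc$, the line $V_x\ot V_{x^{-1}}$ has an orbit of length $2$, with $\eta=\lambda^{-2}$ by \eqref{eq:twist}. Lemma \ref{le:quad} gives one primitive line in $R^2$ for each unordered pair $\{x,x^{-1}\}$. These lines are independent and are permuted by $G$. Let $W=W_1$ be their sum.

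The simple group $G$ acts on the set of these pairs faithfully and by even permutations. So $\sigma$ has either a cycle of length at least $3$ or two non-trivial cycles. Hence $\dim(\sigma-1)W\geq2$, and Lemma \ref{le:criteria} (ii) applies.

(II) \emph{$\sigma$ is unipotent.} Then $p=\ell$, $q$ is odd, and we may assume that $\sigma$ is the image of $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$. Let $m\geq4$ be the even order of a torus. Let $s\neq0,\pm2$ be the trace of a matrix representing a generator of such a torus. Let $j\in G$ be the involution represented by $\left(\begin{smallmatrix}0&-a/s\\s/a&0\end{smallmatrix}\right)$. Then $w=\sigma j$ is represented by a matrix of trace $s$, so it has order $m$.

Let $v\in V_\sigma$ be the basis vector and put $u=v\ot jv$. Then
\[
c(u)=\sigma jv\ot v=\lambda^{-1}w\cdot u,
\qquad\text{hence}\qquad c^ku=\lambda^{-k}w^k\cdot u .
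\]
No non-trivial power of $w$ commutes with $\sigma$, because $G^\sigma$ is a $p$-group and $p\nmid m$. So the orbit has length $m$, and $\eta=\lambda^{-m}$ has order $p$. The degree of $u$ is $\sigma j\sigma j=w^2\neq1$. Lemmas \ref{le:quad} and \ref{le:criteria} (i) apply.
\epf

It remains to treat $\lambda=-1$. We begin with the involutions.

\begin{prop}\label{prop:inv}
If $\sigma$ is an involution and $\lambda=-1$, then $\gro V>1$.
\end{prop}

\pf
We consider three cases.

(I) \emph{$\deg\rho=1$.} Let $E$ be a Klein four-group in $G$. For $b\in E\setminus\{1\}$, the group $E$ acts on $V_b$ by a character $\rho_b$ with $\rho_b(b)=-1$. For distinct $a,b\in E\setminus\{1\}$, the map $c^2$ acts on $V_a\ot V_b$ by $\rho_a(b)\rho_b(a)=\pm1$.

The product of these signs over the three unordered pairs is $\prod_b\rho_b(b)=-1$. So one of them is $-1$. Since $ab\neq1$, Lemmas \ref{le:quad} and \ref{le:criteria} (i) apply with $p=2$.

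(II) \emph{$\deg\rho=2$ and $q=7$.} Here $G^\sigma$ is a $2$-group. For $p=2$ the module $\ov V$ has two composition factors, and Proposition \ref{prop:two} applies.

(III) \emph{$\deg\rho=2$ and $q\geq9$.} Here $q$ is odd, and we work over $\ku$. There is a torus $\langle g\rangle$ of odd order $m\geq5$. Its normalizer $\Gamma$ is dihedral and contains $m$ involutions, each equal to the generator of its own centralizer in $\Gamma$. The components of $V$ at these involutions therefore form a module $U\oplus U$ over $\Gamma$, with $\dim U=m$.

Let $\zeta$ be a primitive $m$-th root of $1$. For $k,a\in\Z/m$, let $L(k,a)$ be the one-dimensional module over $\langle g\rangle$ of degree $g^k$ on which $g$ acts by $\zeta^a$. Then
\begin{equation}\label{eq:L}
[L(k,a),L(k',a')]\simeq L(k+k',a+a')\qquad\text{if }ka'+k'a\neq0.
\end{equation}

Let $k$ be a unit of $\Z/m$. The group $\langle g\rangle$ permutes simply transitively the $m$ pairs of involutions of $\Gamma$ with product $g^k$. So $(U\ot U)_{g^k}$ is its regular representation. By \eqref{eq:twist}, $c^2$ acts there as $g^k$. Hence $[U,U]$ contains $L(k,a)$ for all $a\neq0$. We now apply Lemma \ref{le:bracket} and \eqref{eq:L} three more times.

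\begin{itemize}
\item Take the bracket of $\bigoplus_{a\neq0}L(1,a)$ with $\bigoplus_{a\neq0}L(-2,a)$. For $b\neq0$, it contains one copy of $L(-1,b)$ for each $a$ with $a\neq0$, $a\neq b$ and $3a\neq b$. There are at least $m-2-\gcd(3,m)\geq2$ such $a$.
\item The bracket of $L(-1,1)^{\oplus2}\oplus L(-1,-1)^{\oplus2}$ with $L(-1,2)^{\oplus2}$ is $L(-2,3)^{\oplus4}\oplus L(-2,1)^{\oplus4}$.
\item The bracket of these last two summands is $Y=L(-4,4)^{\oplus16}$.
\end{itemize}

Thus $(\gro V)^{16}\geq\gro Y$. For a unit $k$, the bracket of two copies of $L(-k,k)^{\oplus r}$ is $L(-2k,2k)^{\oplus r^2}$. Splitting into halves repeatedly gives $\dim\toba^{2^j}(Y)\geq4\cdot4^{2^j}$. So $\gro Y\geq4$.
\epf

Our last case includes the elements of even order at least $4$ in a non-split torus. Cubic relations were analysed through Hurwitz orbits of triples in \cite{HLV}, and the way we factor $\Omega_3$ below is in the spirit of \cite{DKKT}. The number $\frac16-\frac1{2n}$ in the proof is minus the Euler characteristic of the $(2,3,2n)$ triangle orbifold. It was suggested by the description of Nichols algebras through perverse sheaves in \cite{KS}, but the argument uses only linear algebra.

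\begin{prop}\label{prop:triangle}
If $\sigma$ has even order $n\geq4$ and $\lambda=-1$, then $\gro V>1$.
\end{prop}

\pf
Here $q$ is odd, $G^\sigma$ is a torus $T$, and $\deg\rho=1$. We take $p=2$. The set
\[
\mathcal T=\{(x,y,z)\in\oc^3: xyz=1\}
\]
is non-empty by Macbeath's theorem. It indexes the monomials of $(V^{\ot3})_1$.

No two entries of a triple in $\mathcal T$ commute. Otherwise all three would commute, so $y=x^{\pm1}$, and then $z\in\{1,x^{-2}\}$ would not have order $n$.

Choose a prime $r\geq5$ dividing $|G|$ but not $|T|$. If $\ell\geq5$, take $r=\ell$. If $\ell=3$, take a prime divisor of the odd order of a torus. Let $\Gamma\leq G$ be a subgroup of order $r$. No non-identity element of $\Gamma$ commutes with an element of $\oc$, so $\Gamma$ acts freely on $\mathcal T$.

Fix a non-trivial character $\psi$ of $\Gamma$, and let $Z$ be the $\psi$-isotypic part of $(V_A^{\ot3})_1$. Since $r$ is invertible in $A$, this is a direct summand of $V_A^{\ot3}$ as a representation of the braid group. It has a basis indexed by $\mathcal T/\Gamma$, which the braid group permutes up to roots of unity. Put
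\[
D=|\mathcal T/\Gamma|,\qquad \gamma=c_1c_2,\qquad\delta=c_1c_2c_1=c_2c_1c_2.
\]
By \eqref{eq:twist}, $\gamma^3=\delta^2=-1$ on $Z$.

\begin{claim}\label{cl:cycles}
On $\mathcal T/\Gamma$, all cycles of $\gamma$, $\delta$ and $c_1$ have lengths $3$, $2$ and $2n$ respectively.
\end{claim}

\pf
On $\mathcal T$ we have
\[
\gamma(x,y,z)=(z,x,y),\qquad \delta(x,y,z)=(z,xyx^{-1},x),
\]
and neither map has a fixed point. Suppose that $\gamma$ or $\delta$ acts on a triple as $h\in\Gamma$. Then $h^3$ or $h^2$ fixes that triple, so $h=1$, which is impossible. This proves the first two assertions.

The map $c_1^2$ conjugates $(x,y)$ by $z^{-1}$ and fixes $z$. If $z^i\neq1$, then the elements of order greater than $2$ in the centralizer of $z^i$ commute with $z$. So $z^i$ does not commute with $x$. Thus the cycles of $c_1^2$ on $\mathcal T$ have length $n$. As $n$ is even, those of $c_1$ have length $2n$. Finally, if a power of $c_1$ acts on $(x,y,z)$ as $h\in\Gamma$, then $h$ commutes with $z$, so $h=1$.
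\epf

Let $k$ be the dimension of $\ker(\id+c_1)$ on $\ku\ot_AZ$. It is also that of $\ker(\id+c_2)$, since $\delta$ conjugates $c_1$ to $c_2$. Each cycle of $c_1$ contributes at most one dimension, so
\begin{equation}\label{eq:k}
k\leq D/(2n).
\end{equation}

\begin{claim}\label{cl:zero}
On $\ku\ot_AZ$ we have $\rk\Omega_3\geq D-2k$.
\end{claim}

\pf
We use the well-known fact that the square of the antipode fixes primitive elements; compare \cite[Section 2]{X}. Let $u\in\ku\ot_AZ$ satisfy $\Omega_3u=0$. The image of $u$ in the Hopf algebra $T(V)/\langle\ker\Omega_2\rangle$ is primitive. The antipode of $T(V)$ acts on $V^{\ot3}$ as $-\delta$, so its square sends $u$ to $-u$. Hence the image of $u$ is zero, that is,
\[
u\in\ker(\id+c_1)+\ker(\id+c_2).
\]
Projecting to $\ku\ot_AZ$, we see that the kernel of $\Omega_3$ there has dimension at most $2k$.
\epf

\begin{claim}\label{cl:two}
On $\ov Z=\F\ot_AZ$ we have $\rk\Omega_3\leq\frac56D-k$.
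\end{claim}

\pf
In characteristic $2$ we have $\gamma^3=\delta^2=\id$ on $\ov Z$, and therefore $c_2=\delta\gamma^2$. Consequently
\begin{align*}
\Omega_3&=(\id+c_2+c_1c_2)(\id+c_1)=(\id+c_1)(\id+c_2+c_2c_1),\\
\id+c_2+c_1c_2&=(\id+\gamma+\gamma^2)+(\id+\delta)\gamma^2.
\end{align*}
Put $E=\im(\id+\gamma+\gamma^2)+\im(\id+\delta)$. These identities show that
\[
\im\Omega_3\subseteq E\cap\im(\id+c_1).
\]
By Claim \ref{cl:cycles}, $\dim E\leq D/3+D/2$.

We check that $E+\im(\id+c_1)=\ov Z$. Let $f$ be a linear form vanishing on this sum. Then $f\delta=f$ and $fc_1=f$. Since $\delta=\gamma c_1$, also $f\gamma=f$. Hence $0=f(\id+\gamma+\gamma^2)=3f=f$.

It follows that
\[
\dim\big(E\cap\im(\id+c_1)\big)=\dim E-\dim\ker(\id+c_1).
\]
The kernel on the right has dimension at least $k$, because ranks do not increase under reduction.
\epf

By Claims \ref{cl:zero} and \ref{cl:two} and by \eqref{eq:k}, the rank of $\Omega_3$ on $Z$ drops under reduction by at least
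\[
\frac D6-k\ \geq\ D\left(\frac16-\frac1{2n}\right)\ >\ 0.
\]
Let $K$ be the kernel of $R\to\toba(\ov V)$, and let $W=(K^3)_1$ be the part of $K$ of degree $3$ and group degree $1$. We have shown that $W$ has a non-zero $\psi$-isotypic part. There are two possibilities.

Suppose first that $K^2\neq0$. Then $K^2$ consists of primitive elements. On $(V\ot V)_1$ we have $c^2=\id$, and $c$ fixes the line of no monomial, since $\oc$ contains no involution. So $\id+c$ has rank $|\oc|/2$ there in every characteristic. Hence $(K^2)_1=0$, and Lemma \ref{le:criteria} (i) applies to $K^2$.

Suppose now that $K^2=0$. Then $W$ consists of primitive elements. The simple group $G$ acts non-trivially on $W$, hence faithfully. In characteristic $2$, an operator $h$ of finite order with $\rk(h-\id)\leq1$ is either diagonalizable, and so of odd order, or a transvection, and so of order $2$. Since $\sigma$ has even order at least $4$, we get $\dim(\sigma-1)W\geq2$. Lemma \ref{le:criteria} (ii) completes the proof.
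\epf

\end{document}
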